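\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Expanding Groups without Ramanujan-Order Cayley Graphs\\ via Trees of Affine Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeronimo, Mittal, Roy and Wigderson proved that every family of finite groups with
bounded-degree Cayley expanders also has Cayley graphs of expansion $\lambda$ and degree
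$1/\lambda^{2+o(1)}$. We prove that the $o(1)$ cannot be removed. We construct an expanding
family of groups in which, for each $d$, \emph{every} degree-$d$ Cayley graph of every large
member has second eigenvalue $\Omega\bigl(\sqrt{\log d/(d\log\log d)}\bigr)$. Thus a group can be
an expander and still miss the Ramanujan bound by an unbounded factor, whichever generators are
used.

The bound allows weighted generators, and the groups are arbitrarily quasirandom. It follows that
operator bias amplification is strictly more expensive than scalar bias amplification, even with
words of any length that are chosen after seeing the operators. The same obstruction applies to
average Kazhdan constants.

The groups act on a tree of affine lifts. For any proposed generating set, linear algebra finds a
branch that carries sets of high-degree vertices at many scales, and the contributions of the
scales add up. One fixed generating set nevertheless keeps its spectral gap on the whole group.
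\end{abstract}

\section{Introduction}

\subsection{Background}

The expansion $\lambda$ of a $d$-regular graph is the largest absolute value of a nontrivial
eigenvalue of its normalized adjacency matrix. By the Alon--Boppana theorem~\cite{Nil91}, large
graphs have $\lambda\ge 2\sqrt{d-1}/d-o(1)$. When the graph can be chosen freely, this bound is the
truth. Ramanujan graphs attain it~\cite{LPS88,Mar88}, and random regular graphs come arbitrarily
close~\cite{Fri08}.

Less is known when the graph must be a Cayley graph of a prescribed group. A family of finite
groups is \emph{expanding} if it has Cayley graphs of bounded degree with $\lambda$ bounded away
from $1$. Some families are not expanding~\cite{LW93}. For others, such as the symmetric
groups~\cite{Kas07}, expansion was hard to prove, and the generators first found were far from
optimal. Breuillard and Lubotzky~\cite{BL18} asked how close the finite simple groups come to the
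Ramanujan bound.

Jeronimo, Mittal, Roy and Wigderson~\cite{JMRW22} gave an answer that covers every expanding family
at once. By extending Ta-Shma's bias amplification~\cite{TS17} to operators, they obtained
expansion $\lambda$ with degree $1/\lambda^{2+o(1)}$. The \emph{overhead}, meaning the ratio of the
degree to $1/\lambda^2$, is $\exp(\widetilde O(\log^{2/3}(1/\lambda)))$ in their theorem. They asked
whether it can be reduced, and mentioned a polylogarithmic overhead as a target. Their theorem
leaves open the possibility that expansion alone always gives the optimal order.

\begin{center}
\textit{Does every expanding family of groups reach the Ramanujan bound up to a constant factor?}
\end{center}

We show that the answer is no. To our knowledge, no expanding family was previously known to
require an unbounded overhead.

\subsection{Main Results}

For a probability measure $\mu$ on a finite group $G$, let $\lambda^+(G,\mu)$ be the second largest
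eigenvalue of the symmetrized random walk with step distribution $\mu$
(Definition~\ref{def:lambda}). It is at most the expansion $\lambda(G,\mu)$, so a lower bound on
$\lambda^+$ rules out both one-sided and two-sided expansion.

\begin{theorem}[Main]\label{thm:main}
There are absolute constants $k\in\mathbb N$, $\lambda_0<1$ and $c>0$ such that, for every $N\ge3$,
there is a nontrivial finite group $G_N$ with the following properties.
\begin{enumerate}
\item There is a symmetric multiset $S_N\subseteq G_N$ of size $k$ with
$\lambda(G_N,S_N)\le\lambda_0$.
\item For every $3\le d\le N$ and every probability measure $\mu$ supported on at most $d$ elements
of $G_N$,
\[
\lambda^+(G_N,\mu)\;\ge\; c\,\sqrt{\frac{\log d}{d\,\log\log d}}\,.
\]
\item Every nontrivial irreducible representation of $G_N$ has dimension at least $N$.
\end{enumerate}
\end{theorem}

The second item concerns all generating sets, however they are found. The third shows that the
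obstruction does not come from a small quotient or a small representation. In terms of the degree,
the theorem reads as follows.

\begin{corollary}[The Overhead is Unbounded]\label{cor:degree}
There is an absolute constant $c'>0$ such that, for every sufficiently small $\lambda>0$ and all
sufficiently large $N$, every Cayley graph of $G_N$ with expansion at most $\lambda$ has degree at
least
\[
\frac{c'}{\lambda^2}\cdot\frac{\log(1/\lambda)}{\log\log(1/\lambda)}\,.
\]
\end{corollary}

So any general theorem of the kind proved in~\cite{JMRW22} must have an overhead that is at least
nearly logarithmic.

\subsection{Applications}

\paragraph{Operator Amplification}
Let $f$ map a finite alphabet $S$ to unitary operators, and extend $f$ to words by multiplication.
If $f$ is scalar and its average has modulus less than $1$, then a second moment computation shows
that some $d$ words have an average of modulus $O(1/\sqrt d)$. The authors of~\cite{JMRW22} asked
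for a dimension-independent concentration inequality of this kind for operators. No such inequality
holds at the scalar rate, for any way of sampling the words.

\begin{corollary}[Operators are Harder than Scalars]\label{cor:operator}
For every $\varepsilon>0$ there are a finite set $S$, a Hilbert space $\mathcal H$, and a map $f$
from $S$ to the unitary operators on $\mathcal H$ with $\norm{\E_{s\in S}f(s)}\le\varepsilon$, such
that every multiset $W$ of $d\ge3$ words over $S$, of arbitrary lengths, satisfies
\[
\norm{\E_{w\in W}f(w)}\;\ge\;c\,\sqrt{\frac{\log d}{d\,\log\log d}}\,.
\]
\end{corollary}

\paragraph{Kazhdan Constant}
The average Kazhdan constant $\overline{\mathcal K}(G,T)$ of a multiset $T$ is the minimum of
$\E_{t\in T}\norm{\rho(t)\xi-\xi}^2$ over nontrivial irreducible representations $\rho$ and unit
vectors $\xi$. It was amplified to $2-|T|^{-1/2+o(1)}$ in~\cite{JMRW22}. The loss there is also
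necessary, already for the finite quotients of a single group.

\begin{corollary}[Property $(\tau)$ without the Ramanujan Order]\label{cor:tau}
There are a finitely generated group $\Gamma$ and a strictly decreasing chain of finite-index normal
subgroups $\Gamma_m$, with respect to which $\Gamma$ has property $(\tau)$, such that the following
holds. For every $d\ge3$ and all sufficiently large $m$, every multiset $T$ of $d$ elements of
$\Gamma/\Gamma_m$ satisfies
\[
\overline{\mathcal K}(\Gamma/\Gamma_m,T)\;\le\;2-2c\,\sqrt{\frac{\log d}{d\,\log\log d}}\,.
\]
\end{corollary}

\subsection{Techniques}

This subsection is an informal overview. The proofs are in Sections~\ref{sec:ext}
and~\ref{sec:hubs}.

\paragraph{A first approach}
Suppose that a group acts on a set $X$, and also on a family of $q$-fold covers of $X$ with fiber
$\F_q$. Suppose that the covers are indexed by a vector space of dimension $\Omega(|X|)$. Any $d$
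group elements define a graph on $X$, with normalized adjacency operator $A$. Asking that an edge
preserve the zero sheet $P$ of the cover is one linear condition on the cover. So we can prescribe
$\Omega(|X|)$ edges and find a cover in which all of them stay inside $P$.

We spend this budget on \emph{hubs}: an $\Omega(1/d)$ fraction of the vertices, all of whose edges
are prescribed. The hubs contribute $\Omega(1/d)$ to
$\norm{A\mathbf 1_P}^2/\norm{\mathbf 1_P}^2$. By itself this is no better than the Alon--Boppana
order.

\paragraph{Adding up the scales}
Now take a cover of the cover. The zero sheet occupies only a $1/q$ fraction of the current graph,
so keeping the old hubs costs a $1/q$ fraction of the new budget. We spend the rest on new hubs.
Their degree inside the zero sheet is only $d/q$, but there are more of them relative to the sheet,
and they again contribute $\Omega(1/d)$. This can be repeated $L\approx\log_q d$ times, which gives
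$\lambda^2\gtrsim L/d$.

\paragraph{Keeping a spectral gap}
The covers depend on the $d$ elements. The group must therefore act on a whole tree of covers, and
it must remain an expander in all of its representations. An argument that loses a constant factor
of the gap at each extension would lose everything.

We use \emph{affine} lifts, in which the group can rescale the fibers as well as translate them. A
subgroup $K$ that contains the rescalings is itself a uniform expander, so only $K$-invariant
vectors matter. Such a vector can tell only whether a fiber coordinate is zero. We show that the new
representations at a node of the tree are controlled by one parameter of that node, its
\emph{sparse norm}, and not by the gap of the group built so far. The sparse norm grows by only
$O(1/\sqrt q)$ from a node to its child. Hence $q\approx L^2$ suffices, and
$L\approx\log d/\log\log d$.

\subsubsection*{Prior Results}

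\paragraph{Upper bounds}
For explicit small-bias sets in $\F_2^k$, Cohen and Cohen~\cite{CC26} reduced Ta-Shma's overhead.
Hsieh, Mohanty and Zhang~\cite{HMZ26} gave a simpler almost optimal construction, and remarked that
it does not extend to operators. For those groups random sets already have the optimal order in
$\lambda$, and the difficulty is explicitness. Our result concerns existence.

\paragraph{Lower bounds}
Lubotzky and Weiss~\cite{LW93} showed that large abelian sections obstruct expansion, and Agarwal,
Chandrasekaran, Kolla and Madan~\cite{ACKM19} showed that very large abelian lifts do not expand.
Lovett, Moore and Russell~\cite{LMR15} and Zhao~\cite{Zha17} found irreducible representations in
which boundedly many random, respectively arbitrary, elements have no uniform spectral gap. Their
groups do not form expanding families.

\paragraph{Sources of the ideas}
Building expanders from iterated semidirect and wreath products goes back
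to~\cite{ALW01,MW04,RSW06}. In particular, we use the principle from~\cite{ALW01,MW04} that an orbit
of small bias makes an abelian normal subgroup expand. Lackenby~\cite{Lac09} studied the relation
between linear-dimensional spaces of covers, codes and property $(\tau)$. The fact that sets at
logarithmically many scales can combine into one large eigenvalue appears in the work of Bilu and
Linial~\cite{BL06} on the converse of the expander mixing lemma. What is new here is a group that
forces such sets on every generating set while remaining an expander.

\subsection{Discussion}

\paragraph{Closeness to the Ramanujan Bound}
We do not determine the optimal overhead. For general expanding groups it now lies between
$\log(1/\lambda)/\log\log(1/\lambda)$ and the bound of~\cite{JMRW22}. In particular, our result
does not rule out the polylogarithmic overhead suggested there. It shows that the exponent of the
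logarithm would have to be at least $1$.

\paragraph{Groups and Expansion}
Our groups are very large iterated extensions, and the proof depends on their abelian layers. It
says nothing against optimal generators for the finite simple groups. It does show that such
generators cannot be deduced from expansion and quasirandomness alone.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and collects the tools. Section~\ref{sec:ext} constructs the
groups and proves that they expand. Section~\ref{sec:hubs} finds a large eigenvalue for every
measure of small support and completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:appl} proves the corollaries.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. Representations are unitary, and inner products are linear in the first
argument. We identify a multiset with the uniform probability measure on it. For a probability
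measure $\mu$ on a finite group, we write $\rho(\mu)=\sum_g\mu(g)\rho(g)$.

\begin{definition}[Expansion]\label{def:lambda}
For a nontrivial finite group $G$, let
\[
\lambda(G,\mu)=\max_\rho\,\norm{\rho(\mu)},\qquad
\lambda^+(G,\mu)=\max_\rho\max_{\norm{\xi}=1}\operatorname{Re}\ip{\rho(\mu)\xi}{\xi},
\]
where $\rho$ ranges over the nontrivial irreducible representations of $G$.
\end{definition}

For a symmetric multiset, these are the expansion and the second largest normalized eigenvalue of
the Cayley graph.

\paragraph{Group Representations}
We use two standard facts. The first holds because the mean-zero functions on a transitive $G$-set
contain no trivial subrepresentation. The second is Clifford's theorem.

\begin{fact}\label{fact:schreier}
Let $X$ be a transitive $G$-set and let $(A_\mu\phi)(x)=\sum_g\mu(g)\phi(gx)$. Every real function
$\phi$ on $X$ of mean zero satisfies $\ip{\phi}{A_\mu\phi}\le\lambda^+(G,\mu)\norm{\phi}^2$.
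\end{fact}

\begin{fact}\label{fact:clifford}
Let $\rho$ be an irreducible representation of a finite group $G$, and let $R$ be a normal subgroup
on which $\rho$ is nontrivial. Then $\rho$ has no nonzero $R$-invariant vector. If $R$ is abelian,
the characters of $R$ that occur in $\rho$ form a single $G$-orbit.
\end{fact}

\paragraph{A Kazhdan Group}
The only deep result that we use is the following.

\begin{theorem}[{Caprace--Kassabov~\cite[Theorems 1.1 and 1.2]{CK23}}]\label{thm:ck}
There is a finitely generated group $\Delta$ with property \textup{(T)} that maps onto $\Alt(n)$ for
infinitely many $n$.
\end{theorem}

Fix such a group, a finite symmetric generating set $\Sigma$, and a Kazhdan constant $\kappa>0$.
Then in every representation $\pi$ of $\Delta$, every vector $\xi$ is within distance
$\kappa^{-1}\max_{s\in\Sigma}\norm{\pi(s)\xi-\xi}$ of the space of invariant vectors.

\paragraph{Codes and Character Sums}
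For a prime power $q$, fix a nontrivial additive character $\psi$ of $\F_q$.

\begin{lemma}\label{lem:code}
Let $q\ge256$, let $\Omega$ be a finite set, and let $U=\F_q^{\,r}$ with
$r=\lfloor|\Omega|/8\rfloor$. There are vectors $w_\omega\in U$, for $\omega\in\Omega$, such that
every nonzero linear functional $\ell\in U^*$ vanishes on $w_\omega$ for at most $|\Omega|/4$ indices
$\omega$.
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly. A fixed $\ell\neq0$ violates the condition with
probability at most $2^{|\Omega|}q^{-|\Omega|/4}\le q^{-|\Omega|/8}$. There are fewer than $q^r$
such functionals.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\alpha_1,\alpha_2,\alpha_3\in\F_q$ with $\alpha_1\ne0$. For $(t_1,t_2,t_3)$ uniform in
$(\F_q^\times)^3$ subject to $t_1t_2t_3=1$, we have
$|\E\,\psi(\alpha_1t_1+\alpha_2t_2+\alpha_3t_3)|\le\sqrt q/(q-1)$.
\end{lemma}

\begin{proof}
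For a multiplicative character $\chi$, put $h_i(\chi)=\E_{t\ne0}\,\psi(\alpha_it)\chi(t)$. The
expectation equals $\sum_\chi h_1(\chi)h_2(\chi)h_3(\chi)$. The Gauss sum bound gives
$|h_1(\chi)|\le\sqrt q/(q-1)$. Parseval's identity and Cauchy--Schwarz give
$\sum_\chi|h_2(\chi)h_3(\chi)|\le1$.
\end{proof}

\subsection*{Notation}
\begin{itemize}
\item Expectations, inner products and norms of functions on a finite set $X$ refer to the uniform
probability measure.
\item For a subset $E$ of $X$ or of $X\times[d]$, its \emph{density} is $\delta(E)=|E|/|X|$.
\item If $G'\to G$ is a surjective homomorphism, we regard every $G$-set as a $G'$-set.
\end{itemize}

\section{Expanding Extensions via Affine Lifts}\label{sec:ext}

In this section we define one extension step and show that it can be repeated any number of times
with no loss in the spectral gap.

\paragraph{Section Outline}
Section~\ref{sec:marked} gives a criterion for expansion. Section~\ref{sec:step} defines the
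extension, and Section~\ref{sec:gap} shows that it preserves the criterion when a certain sparse
norm is small. Section~\ref{sec:sparse} bounds the sparse norm along lifts, and
Section~\ref{sec:inst} chooses the parameters.

\subsection{Marked Groups}\label{sec:marked}

\begin{definition}[Good Marked Group]\label{def:marked}
A \emph{marked group} $\bG=(G,K,D,u,v)$ consists of finite groups $D\le K\le G$, elements $u\in K$
and $v\in G$, and a surjection $\Delta\to D$, where $D$ is a direct product of alternating groups of
degree at least $6$. It is \emph{good} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] In every nontrivial irreducible representation $\rho$ of $K$, every $D$-invariant vector
$\xi$ satisfies $|\ip{\rho(u)\xi}{\xi}|\le\frac34\norm{\xi}^2$.
\item[(G2)] In every nontrivial irreducible representation $\rho$ of $G$, every $K$-invariant vector
$\xi$ satisfies $|\ip{\rho(v)\xi}{\xi}|\le\frac34\norm{\xi}^2$.
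\end{enumerate}
\end{definition}

The trivial group is a good marked group. Let $S(\bG)$ be the symmetric multiset that consists of
the image of $\Sigma$ together with $u,u^{-1},v,v^{-1}$ and $1$. Its size is $k=|\Sigma|+5$.

\begin{lemma}\label{lem:expand}
There is an absolute constant $\lambda_0<1$ such that $\lambda(G,S(\bG))\le\lambda_0$ for every
nontrivial good marked group.
\end{lemma}

\begin{proof}
Let $\rho$ be a nontrivial irreducible representation of $G$, let $\xi$ be a unit vector, and put
$\varepsilon=\max_{s\in S(\bG)}\norm{\rho(s)\xi-\xi}$. Let $\xi_1$ and $\xi_2$ be the projections of
$\xi$ to the $D$-invariant and the $K$-invariant vectors. Property (T) gives
$\norm{\xi-\xi_1}\le\varepsilon/\kappa$.

The vector $\eta=\xi_1-\xi_2$ is $D$-invariant and orthogonal to the $K$-invariant vectors. Applying
(G1) to each irreducible summand of $\rho|_K$ gives
$\norm{\rho(u)\eta-\eta}^2\ge\frac12\norm{\eta}^2$. Since $u$ fixes $\xi_2$,
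\[
\norm{\eta}\le\sqrt2\,\norm{\rho(u)\xi_1-\xi_1}\le\sqrt2\,(1+2/\kappa)\,\varepsilon .
\]
Hence $\norm{\xi-\xi_2}\le C_1\varepsilon$, where $C_1$ depends only on $\kappa$. In the same way,
(G2) gives
\[
\norm{\xi_2}\le\sqrt2\,\norm{\rho(v)\xi_2-\xi_2}\le\sqrt2\,(1+2C_1)\,\varepsilon .
\]
So $1=\norm{\xi}\le C_2\varepsilon$ for an absolute constant $C_2$. Therefore
\[
\ip{\rho(S(\bG))\xi}{\xi}=1-\frac1{2k}\sum_{s\in S(\bG)}\norm{\rho(s)\xi-\xi}^2\le1-\frac1{2kC_2^2}.
\]
The left side is at least $-1+2/k$, because $1\in S(\bG)$. As $\rho(S(\bG))$ is self-adjoint, the
lemma follows.
\end{proof}

\subsection{The Affine Extension and its Lifts}\label{sec:step}

Let $\bG$ be a marked group, let $X$ be a transitive $G$-set, and let $q\ge256$ be a prime power.
Call an integer $n$ \emph{admissible} if $\Alt(n)$ is a quotient of $\Delta$, $n$ exceeds the degrees
of all factors of $D$, and $n\ge6(q-1)^{|X|}$. There are infinitely many admissible integers by
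Theorem~\ref{thm:ck}. Fix one, and put
\[
\Omega=X\times[n],\qquad H=G\times\Alt(n).
\]
The group $H$ acts transitively on $\Omega$. Take $U$ and $w=(w_\omega)_{\omega\in\Omega}$ from
Lemma~\ref{lem:code}, and define the abelian groups
\[
V=U^\Omega,\qquad
B=\Bigl\{b\in(\F_q^\times)^\Omega:\ \prod_{y\in[n]}b_{(x,y)}=1\ \text{ for every }x\in X\Bigr\}.
\]
The group $H$ acts on $V$ and on $B$ by $(h\cdot a)_\omega=a_{h^{-1}\omega}$. The group $B$ acts on
$V$ by $(b\cdot a)_\omega=b_\omega a_\omega$.

\begin{lemma}\label{lem:orbit}
There is $b^*\in B$ such that every nontrivial character $\chi$ of $B$ satisfies
$|\E_{h\in\Alt(n)}\,\chi(h\cdot b^*)|\le\frac34$.
\end{lemma}

\begin{proof}
Put $Y=(\F_q^\times)^X$, and view $B$ as the group of sequences $(b_1,\dots,b_n)\in Y^n$ with product
$1$. Let $b^*$ list every element of $Y$ exactly $2\lfloor n/(2|Y|)\rfloor$ times, with the identity
in the remaining positions. The square of the product of all elements of $Y$ is $1$, so $b^*\in B$.
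Every nontrivial character $\tau$ of $Y$ satisfies $|\sum_y\tau(b^*_y)|<2|Y|\le n/3$.

Some transposition fixes $b^*$. So $b=h\cdot b^*$ has the same distribution whether $h$ is uniform in
$\Alt(n)$ or in $\mathrm{Sym}(n)$. Write $\chi(b)=\prod_y\chi_y(b_y)$. Since $\chi$ is nontrivial on
$B$, there are $y\neq y'$ for which $\tau=\chi_y\overline{\chi_{y'}}$ is nontrivial. Swapping the
entries $b_y$ and $b_{y'}$ preserves the distribution of $b$, and it multiplies $\chi(b)$ by
$\tau(b_{y'})\overline{\tau(b_y)}$. Hence
\[
|\E\,\chi(b)|^2\le\E\,\Bigl|\frac{1+\tau(b_{y'})\overline{\tau(b_y)}}2\Bigr|^2
=\frac12+\frac{|\sum_i\tau(b_i^*)|^2-n}{2n(n-1)}\le\frac12+\frac1{18}<\frac9{16}.\qedhere
\]
\end{proof}

\begin{definition}[Affine Extension]
The \emph{extension of $\bG$ at $X$} is $\bG'=(G',K',D',u',v')$, where
\[
G'=V\rtimes(B\rtimes H),\qquad K'=B\rtimes(K\times\Alt(n)),\qquad D'=D\times\Alt(n),
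\]
and $u'=b^*u$, $v'=wv$.
\end{definition}

The simple group $\Alt(n)$ is not a composition factor of $D$. By Goursat's lemma, the surjections
of $\Delta$ onto $D$ and onto $\Alt(n)$ combine to a surjection onto $D'$. So $\bG'$ is a marked
group. The quotient map $G'\to G$ sends $K'$ onto $K$ and $D'$ onto $D$, and it sends $u',v'$ to
$u,v$.

\begin{definition}[Affine Lift]
For a nonzero $\ell\in U^*$, the \emph{lift} $X_\ell$ is the set $\Omega\times\F_q$ with the
$G'$-action
\begin{equation}\label{eq:action}
abh\cdot(\omega,t)=\bigl(h\omega,\ b_{h\omega}\,t+\ell(a_{h\omega})\bigr)
\qquad(a\in V,\ b\in B,\ h\in H).
\end{equation}
Its \emph{zero sheet} is $\Omega\times\{0\}$.
\end{definition}

The action is transitive, because $\ell\ne0$. The projection $X_\ell\to X$ is equivariant. For
$x\in X$, let $\theta_\ell(x)$ be the fraction of $y\in[n]$ with $\ell(w_{(x,y)})=0$. By
Lemma~\ref{lem:code},
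\begin{equation}\label{eq:theta}
\E_x\,\theta_\ell(x)\le\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:quasi}
Every irreducible representation of $G'$ either factors through $G$ or has dimension at least $n-1$.
\end{lemma}

\begin{proof}
A nontrivial representation of $\Alt(n)$ has dimension at least $n-1$ when $n\ge6$. So it suffices
to show that a normal subgroup $R$ that contains $\Alt(n)$ also contains $B$ and $V$.

The subgroup $R\cap B$ contains $(h\cdot b^*)(b^*)^{-1}$ for all $h\in\Alt(n)$. A character of $B$
that is trivial on $R\cap B$ is thus constant on the orbit of $b^*$, so it is trivial by
Lemma~\ref{lem:orbit}. Hence $B\le R$. Now fix $\omega$ and choose $b\in B$ with $b_\omega\neq1$. If
$a\in V$ is supported on $\omega$, then the commutator of $b$ and $a$ is $(b_\omega-1)a$. These
elements generate $V$ as $\omega$ and $a$ vary.
\end{proof}

\subsection{The Spectral Gap of an Extension}\label{sec:gap}

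\begin{definition}[Sparse Norm]
For a $G$-set $X$ and $z\ge0$, let
\[
\Lambda_X(z)=\sup\ \E_x\bigl[\theta(x)\,f(v^{-1}x)\,f(x)\bigr],
\]
where $\theta\colon X\to[0,1]$ satisfies $\E\,\theta\le z$, and $f\ge0$ is a $K$-invariant function
with $\norm{f}\le1$.
\end{definition}

The sparse norm is nondecreasing in $z$. It depends only on the $K$-orbits and on the action of $v$.
So it does not change when $X$ is regarded as a set for an extension of $\bG$.

\begin{theorem}[Extension without Loss]\label{thm:ext}
If $\bG$ is good and $\Lambda_X(1/4)\le1/2$, then the extension of $\bG$ at $X$ is good.
\end{theorem}

\begin{proof}
\textbf{Condition (G1).} Let $\rho$ be a nontrivial irreducible representation of $K'$, and let
$\xi$ be a $D'$-invariant vector. First suppose that $\rho$ is trivial on $B$. If it is nontrivial
on $\Alt(n)$, then $\xi=0$ by Fact~\ref{fact:clifford}. Otherwise $\rho$ factors through $K$, and we
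apply (G1) for $\bG$.

Now suppose that $\rho$ is nontrivial on $B$. Since $u$ commutes with $\Alt(n)$, both $\xi$ and
$\rho(u)\xi$ are $\Alt(n)$-invariant. Therefore
\[
\ip{\rho(u')\xi}{\xi}=\bigl\langle\E_{h\in\Alt(n)}\,\rho(h\cdot b^*)\,\rho(u)\xi,\ \xi\bigr\rangle .
\]
Only nontrivial characters of $B$ occur in $\rho$. By Lemma~\ref{lem:orbit}, the averaged operator
has norm at most $3/4$.

\medskip\noindent
\textbf{Condition (G2).} Let $\rho$ be a nontrivial irreducible representation of $G'$, and let
$\xi$ be a $K'$-invariant vector. First suppose that $\rho$ is trivial on $V$. The subgroup
$B\rtimes\Alt(n)$ is normal in $G'/V$ and lies in $K'$. If $\rho$ is nontrivial on it, then $\xi=0$.
Otherwise $\rho$ factors through $G$, and we apply (G2) for $\bG$.

So suppose that $\rho$ is nontrivial on $V$, and normalize $\norm{\xi}=1$. The characters of $V$ are
\[
a\mapsto\psi\Bigl(\sum_\omega\ell_\omega(a_\omega)\Bigr),\qquad
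\bl=(\ell_\omega)_{\omega\in\Omega}\in(U^*)^\Omega .
\]
Write $\zeta_{\bl}$ for the component of a vector $\zeta$ in the isotypic space of $\bl$. The group
$H$ permutes the coordinates of $\bl$, and $B$ rescales them. The tuples that occur in $\rho$ are
nonzero and form a single orbit. Hence there are a nonzero $\ell\in U^*$ and an integer $m\ge1$ such
that each of these tuples has exactly $m$ coordinates in $\F_q^\times\ell$. Define
\[
F_\zeta(\omega)=\Bigl(\frac1m\sum_{\bl:\ \ell_\omega\in\F_q^\times\ell}\norm{\zeta_{\bl}}^2\Bigr)^{1/2}.
\]
Then
\begin{equation}\label{eq:F}
\sum_\omega F_\zeta(\omega)^2=\norm{\zeta}^2,\qquad
F_{\rho(h)\zeta}(\omega)=F_\zeta(h^{-1}\omega)\quad\text{for }h\in H .
\end{equation}

Put $\eta=\rho(v)\xi$. Since $v$ normalizes $B$, both $\xi$ and $\eta$ are $B$-invariant. We may
therefore average $w$ over its conjugates under $B$:
\[
\ip{\rho(v')\xi}{\xi}=\ip{\rho(w)\eta}{\xi}=\sum_{\bl}\beta(\bl)\,\ip{\eta_{\bl}}{\xi_{\bl}},
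\qquad
\beta(\bl)=\E_{b\in B}\,\psi\Bigl(\sum_\omega b_\omega\,\ell_\omega(w_\omega)\Bigr).
\]
Call $\bl$ \emph{silent} if $\ell_\omega(w_\omega)=0$ for all $\omega$.

Suppose that $\bl$ is not silent, say at $\omega=(x,y)$. Consider the subgroup of $B$ supported on
$\omega$ and two other points of $\{x\}\times[n]$. Applying Lemma~\ref{lem:gauss} on each coset of
this subgroup gives $|\beta(\bl)|\le\sqrt q/(q-1)<1/4$. By Cauchy--Schwarz, the tuples that are not
silent contribute at most $1/4$ in total.

Let $Z=\{\omega:\ell(w_\omega)=0\}$. If $\bl$ is silent, then all $m$ indices $\omega$ with
$\ell_\omega\in\F_q^\times\ell$ belong to $Z$. By Cauchy--Schwarz and~\eqref{eq:F}, the silent
tuples contribute at most
\[
\frac1m\sum_{\omega\in Z}\ \sum_{\bl:\ \ell_\omega\in\F_q^\times\ell}
\norm{\eta_{\bl}}\,\norm{\xi_{\bl}}
\ \le\ \sum_{\omega\in Z}F_\eta(\omega)F_\xi(\omega)
\ =\ \sum_{\omega\in Z}F_\xi(v^{-1}\omega)F_\xi(\omega).
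\]
By~\eqref{eq:F}, the function $F_\xi$ is invariant under $K\times\Alt(n)$. So
$F_\xi(x,y)=|\Omega|^{-1/2}f(x)$ for a $K$-invariant function $f\ge0$ with $\norm{f}=1$. The last sum
equals $\E_x[\theta_\ell(x)f(v^{-1}x)f(x)]$. By~\eqref{eq:theta}, this is at most
$\Lambda_X(1/4)\le1/2$. The two contributions add up to at most $3/4$.
\end{proof}

\subsection{The Sparse Norm of a Lift}\label{sec:sparse}

\begin{lemma}\label{lem:sparse}
For every nonzero $\ell\in U^*$ and every $z\ge1/4$,
\[
\Lambda_{X_\ell}(z)\ \le\ \Lambda_X\Bigl(\frac{q}{q-1}\,z\Bigr)+\frac1{\sqrt{q-1}}\,.
\]
\end{lemma}

\begin{proof}
Let $\theta$ and $f$ be as in the definition of $\Lambda_{X_\ell}(z)$, and put $z'=qz/(q-1)$. Since
$f$ is $K'$-invariant, there are $K$-invariant functions $f_0,f_1$ on $X$ such that
$f(x,y,0)=f_0(x)$ and $f(x,y,t)=f_1(x)$ for $t\neq0$. Put
\[
M_0=\frac1q\norm{f_0}^2,\qquad M_1=\frac{q-1}q\norm{f_1}^2,
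\]
so that $M_0+M_1\le1$. By~\eqref{eq:action},
$(v')^{-1}(\omega,t)=(v^{-1}\omega,\,t-\ell(w_\omega))$. We split the expectation that defines
$\Lambda_{X_\ell}(z)$ according to which of $t$ and $t-\ell(w_\omega)$ vanish.

\emph{Both vanish.} Then $\ell(w_\omega)=0$. By~\eqref{eq:theta}, these points contribute at most
\[
\frac1q\,\E_x\bigl[\theta_\ell(x)f_0(v^{-1}x)f_0(x)\bigr]\le\Lambda_X(z')\,M_0 .
\]

\emph{Neither vanishes.} Let $\theta_1(x)$ be the average of $\theta(x,y,t)$ over $y\in[n]$ and
$t\neq0$. Then $0\le\theta_1\le1$ and $\E\,\theta_1\le z'$. These points contribute at most
\[
\frac{q-1}q\,\E_x\bigl[\theta_1(x)f_1(v^{-1}x)f_1(x)\bigr]\le\Lambda_X(z')\,M_1 .
\]

\emph{Exactly one vanishes.} For each $\omega$ there is at most one $t$ of each of the two kinds.
By Cauchy--Schwarz, these points contribute at most
\[
\frac2q\,\norm{f_0}\,\norm{f_1}=\frac{2\sqrt{M_0M_1}}{\sqrt{q-1}}\le\frac1{\sqrt{q-1}} .
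\]
Adding the three bounds proves the lemma.
\end{proof}

\subsection{Instantiating the Construction}\label{sec:inst}

Fix an integer $L\ge8$. We use the following parameters.

\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
$q=q_L$ is the power of $2$ with $256L^2\le q<512L^2$.\\[3pt]
The tree has depth $2L$.\\[3pt]
Each extension uses an admissible $n\ge32\,q^{3L}$.
\end{minipage}}
\end{center}

\paragraph{The construction}
Given a marked group, we \emph{grow an $L$-tree} as follows. The nodes of the tree are transitive
sets for the current group. The root is a one-point set and has depth $0$. While some node $X$ of
depth less than $2L$ has no children, replace the current marked group by its extension at $X$, and
make all the lifts $X_\ell$ children of $X$. Every node has finitely many children and the depth is
bounded, so the process ends.

\begin{theorem}\label{thm:tree}
If an $L$-tree is grown from a good marked group, then the resulting marked group is good.
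\end{theorem}

\begin{proof}
The root satisfies $\Lambda(z)\le z$. By Lemma~\ref{lem:sparse} and induction, a node $X$ of depth
$j$ satisfies
\[
\Lambda_X(z)\le\Bigl(\frac q{q-1}\Bigr)^{j}z+\frac j{\sqrt{q-1}}\qquad\text{for all }z\ge\tfrac14 .
\]
Since $j\le2L$ and $q-1\ge255L^2$, we get
$\Lambda_X(1/4)\le\frac14e^{2/255}+2/\sqrt{255}<\frac12$. So Theorem~\ref{thm:ext} applies at every
step.
\end{proof}

\section{Large Eigenvalues via Hubs}\label{sec:hubs}

We now show that a group that acts on an $L$-tree has no measure of small support whose expansion
is of the Ramanujan order.

\begin{theorem}[Hubs at $L$ Scales]\label{thm:hubs}
Let $L\ge8$ and $q=q_L$. Let $G$ be obtained by growing an $L$-tree, possibly followed by further
extensions. If $q^{2L}\le d\le q^{3L}$, then every probability measure $\mu$ supported on at most
$d$ elements of $G$ satisfies
\[
\lambda^+(G,\mu)\ \ge\ \frac1{320}\sqrt{\frac Ld}\,.
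\]
\end{theorem}

Fix $\mu$. We have $\sum_g\lfloor2d\mu(g)\rfloor\ge d$. So we can choose $t_1,\dots,t_d\in G$, with
repetitions allowed, such that
\begin{equation}\label{eq:dominate}
\mu(g)\ \ge\ \frac1{2d}\,\bigl|\{i:t_i=g\}\bigr|\qquad\text{for all }g\in G .
\end{equation}
An \emph{arc} of a node $X$ is a pair $(x,i)\in X\times[d]$. It goes from $x$ to $t_ix$.

\subsection{Choosing a Lift}

Let $X'$ be a child of $X$. For $P\subseteq X$ and $E\subseteq X\times[d]$, define
\begin{align*}
P^\uparrow&=P\times[n]\times\{0\},\\
E^\uparrow&=\bigl\{((x,y,0),i):\ (x,i)\in E,\ y\in[n],\ t_i(x,y,0)\text{ lies in the zero sheet}\bigr\}.
\end{align*}
Then $\delta(P^\uparrow)=\delta(P)/q$. If the arcs of $E$ go from $Q$ to $P$, then the arcs of
$E^\uparrow$ go from $Q^\uparrow$ to $P^\uparrow$. We say that $X'$ \emph{keeps} $E$ if $t_i(x,y,0)$
lies in the zero sheet for all $(x,i)\in E$ and all $y$. In that case $X'$ keeps every subset of
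$E$, and $\delta(E^\uparrow)=\delta(E)/q$.

\begin{lemma}\label{lem:step}
Let $X$ be a node of depth less than $2L$. Let $M$ and $F$ be sets of arcs of $X$, with
$\delta(M)\le1/16$. Then some child of $X$ keeps $M$ and satisfies
$\delta(F^\uparrow)\ge(1-1/q)\,\delta(F)/q^2$.
\end{lemma}

\begin{proof}
Let $G'$ be the group produced by the extension at $X$, and write the image of $t_i$ in $G'$ as
$a^{(i)}b^{(i)}h^{(i)}$. For $\omega\in\Omega$, put $\alpha(\omega,i)=a^{(i)}_{h^{(i)}\omega}\in U$.
By~\eqref{eq:action}, the point $t_i(\omega,0)$ lies in the zero sheet of $X_\ell$ exactly when
$\ell(\alpha(\omega,i))=0$.

Let $W\le U^*$ be the space of functionals that vanish on $\alpha((x,y),i)$ for all $(x,i)\in M$ and
$y\in[n]$. These are at most $|\Omega|/16$ conditions. Since $|\Omega|\ge48$,
\[
\dim W\ge\lfloor|\Omega|/8\rfloor-|\Omega|/16\ge2 .
\]
For every nonzero $\ell\in W$, the child $X_\ell$ keeps $M$.

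Choose a nonzero $\ell\in W$ uniformly at random. It vanishes on any fixed vector with probability
at least
\[
\frac{|W|/q-1}{|W|-1}\ \ge\ \frac1q-\frac1{|W|}\ \ge\ \frac1q\Bigl(1-\frac1q\Bigr).
\]
So the expected size of $F^\uparrow$ is at least $n|F|(1-1/q)/q$. Some $\ell$ achieves this size, and
$|X_\ell|=nq|X|$.
\end{proof}

\subsection{Collecting the Hubs}

Put $\gamma=1/32$ and $p=q^{-2L}$.

\begin{lemma}\label{lem:plant}
There are a node $X$ of depth $2L$, a set $P\subseteq X$ of density $p$, and sets
$Q_1,\dots,Q_L\subseteq P$ such that, for each $j\in[L]$,
\begin{enumerate}
\item[(i)] $\delta(Q_j)\le2\gamma\,q^{2j}p/d$, and
\item[(ii)] the set of arcs from $Q_j$ to $P$ has density at least $\frac\gamma2\,q^jp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose a branch $X_0,X_1,\dots,X_{2L}$ of the tree. In $X_j$ we keep track of a set of points
$P_j$, a set $F_j$ of arcs from $P_j$ to $P_j$, and a set $M_j$ of marked arcs. They will satisfy
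\begin{equation}\label{eq:inv}
\delta(P_j)=q^{-j},\qquad \delta(F_j)\ge(1-1/q)^j\,d\,q^{-2j},\qquad \delta(M_j)\le2\gamma .
\end{equation}
At the root, take $P_0=X_0$, $F_0=X_0\times[d]$ and $M_0=\emptyset$.

Let $1\le j\le2L$. Apply Lemma~\ref{lem:step} to $M_{j-1}$ and $F_{j-1}$, and let $X_j$ be the
resulting child. Put $P_j=P_{j-1}^\uparrow$ and $F_j=F_{j-1}^\uparrow$. The first two conditions
in~\eqref{eq:inv} hold. If $j>L$, put $M_j=M_{j-1}^\uparrow$.

If $j\le L$, we add hubs. Let $s=\gamma q^j|X_j|/d$. Then $s\ge1$, because $|X_j|\ge32q^{3L}\ge32d$.
Also $s\le|P_j|$, because $q^{2j}\le d$. Let $R_j$ consist of the $\lceil s\rceil$ points of $P_j$
with the most outgoing arcs in $F_j$. Then
\[
\delta(R_j)\le2\gamma\,q^j/d .
\]
Since $(1-1/q)^j\ge1/2$, the number of arcs of $F_j$ that start in $R_j$ is at least
\[
\frac{s}{|P_j|}\,|F_j|\ \ge\ \frac{\gamma q^{2j}}d\cdot\frac12\,d\,q^{-2j}\,|X_j|
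\ =\ \frac\gamma2\,|X_j| .
\]
Let $E_j$ be a set of exactly $\lceil\gamma|X_j|/2\rceil$ of these arcs. As $\gamma|X_j|\ge1$, we have
$\gamma/2\le\delta(E_j)\le\gamma$. Put $M_j=M_{j-1}^\uparrow\cup E_j$. Then
$\delta(M_j)\le2\gamma/q+\gamma\le2\gamma$. This completes the step.

Let $X=X_{2L}$ and $P=P_{2L}$. Let $Q_j$ be obtained from $R_j$ by applying $\uparrow$ at each of the
remaining $2L-j$ steps. This multiplies the density by $q^{j-2L}=q^jp$, which gives (i). The
successive lifts of $E_j$ are marked, so they are kept at each of these steps. Their density is thus
also multiplied by $q^jp$. The resulting arcs go from $Q_j$ to $P$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
Take $X$, $P$ and the $Q_j$ from Lemma~\ref{lem:plant}, and put
\[
f=\sum_{j=1}^Lq^{-j}\,\mathbf 1_{Q_j},\qquad g=\mathbf 1_P .
\]
We have $\norm{g}^2=p$. By (i), $\delta(Q_j\cap Q_{j'})\le2\gamma q^{2\min(j,j')}p/d$. Hence
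\[
\norm{f}^2\le\frac{2\gamma p}d\sum_{j,j'}q^{-|j-j'|}\le\frac{3\gamma Lp}d .
\]
By~\eqref{eq:dominate} and (ii),
\[
\ip{f}{A_\mu g}\ \ge\ \frac1{2d}\sum_{j=1}^Lq^{-j}\cdot\frac\gamma2\,q^jp\ =\ \frac{\gamma Lp}{4d}.
\]
Let $\phi=f/\norm{f}+g/\norm{g}$. All these functions are nonnegative, so
\[
\ip{\phi}{A_\mu\phi}\ \ge\ \frac{\ip{f}{A_\mu g}}{\norm{f}\,\norm{g}}
\ \ge\ \frac14\sqrt{\frac{\gamma L}{3d}}\ \ge\ \frac1{40}\sqrt{\frac Ld}\,.
\]

It remains to remove the mean. The function $\phi$ is supported on $P$ and $\norm{\phi}\le2$. By
Cauchy--Schwarz and $d\le q^{3L}$,
\[
(\E\,\phi)^2\ \le\ 4p\ \le\ \frac{4\,q^{-L/2}}{\sqrt d}\ \le\ \frac1{80}\sqrt{\frac Ld}\,.
\]
So $\phi_0=\phi-\E\,\phi$ satisfies $\norm{\phi_0}^2\le4$ and
\[
\ip{\phi_0}{A_\mu\phi_0}=\ip{\phi}{A_\mu\phi}-(\E\,\phi)^2\ \ge\ \frac1{80}\sqrt{\frac Ld}\,.
\]
The action on $X$ is transitive, and Fact~\ref{fact:schreier} completes the proof.
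\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:final}

For $d\ge d_1=2^{240}$, let $L(d)$ be the largest integer $L$ with $(512L^2)^{2L}\le d$. Then
$L=L(d)$ is at least $8$, and
\[
q_L^{2L}\ \le\ d\ <\ \bigl(512(L+1)^2\bigr)^{2L+2}\ \le\ (256L^2)^{\frac43(2L+2)}\ \le\ q_L^{3L}.
\]
In particular, $\log d\le3L\log(512L^2)$ and $L\le\log d$. Therefore
\begin{equation}\label{eq:L}
L(d)\ \ge\ \frac{\log d}{3\log(512\log^2d)}\ =\ \Omega\Bigl(\frac{\log d}{\log\log d}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $N\ge d_1$. Start from the trivial marked group, and grow an $L$-tree for
$L=8,9,\dots,L(N)$ in turn. In every extension, choose $n>N$. Let $G_N$ be the final group.

By Theorem~\ref{thm:tree}, the final marked group is good. So Lemma~\ref{lem:expand} gives the first
item. The third item follows from Lemma~\ref{lem:quasi} by induction on the extensions.

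For $d_1\le d\le N$, the second item follows from Theorem~\ref{thm:hubs} with $L=L(d)$
and~\eqref{eq:L}. A measure supported on fewer than $d_1$ elements is covered by the case $d=d_1$.
So the range $3\le d<d_1$ follows after decreasing $c$.
\end{proof}

\section{Some Applications}\label{sec:appl}

\subsection{The Degree of Cayley Expanders}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Put $c'=c^2/4$, $h(x)=\log x/\log\log x$ and $d=\lfloor c'\lambda^{-2}h(1/\lambda)\rfloor$. If
$\lambda$ is small, then $d\ge1/\lambda\ge e^e$, and so $h(d)\ge h(1/\lambda)$. Let $N\ge d$. By
Theorem~\ref{thm:main}, every Cayley graph of $G_N$ of degree at most $d$ has expansion at least
$c\sqrt{h(d)/d}\ge2\lambda$.
\end{proof}

\subsection{Operator Amplification}

\begin{proof}[Proof of Corollary~\ref{cor:operator}]
Write $S_N=\{s_{N,1},\dots,s_{N,k}\}$, and let $\pi_N$ be the regular representation of $G_N$
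restricted to the mean-zero functions. Choose $r\geq1$ with $\lambda_0^r\le\varepsilon$. Take
$S=[k]^r$ and
\[
f(i_1,\dots,i_r)=\bigoplus_{N\ge3}\pi_N(s_{N,i_1}\cdots s_{N,i_r}).
\]
Then $\norm{\E_{s\in S}f(s)}\le\lambda_0^r\le\varepsilon$. A multiset $W$ of $d$ words determines a
measure $\mu_N$ on $G_N$ that is supported on at most $d$ elements, and
$\norm{\E_{w\in W}f(w)}\ge\lambda(G_N,\mu_N)$. Apply Theorem~\ref{thm:main} with $N=d$.
\end{proof}

\subsection{The Average Kazhdan Constant}

\begin{proof}[Proof of Corollary~\ref{cor:tau}]
Start from the trivial marked group and grow an $L$-tree for every $L=8,9,\dots$ in turn. Let
$G^{(m)}$ be the group obtained after the $m$-tree, for $m\ge8$. Let $\Gamma$ be the free product of
$\Delta$ with a free group on two generators. Map $\Gamma$ to $G^{(m)}$ by the given surjection
$\Delta\to D$, sending the two free generators to $u$ and $v$.

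These maps are compatible with the quotient maps between the groups $G^{(m)}$. By
Theorem~\ref{thm:tree} and Lemma~\ref{lem:expand}, they are surjective, and the images of one fixed
generating multiset of $\Gamma$ have expansion at most $\lambda_0$. So $\Gamma$ has property $(\tau)$
with respect to the kernels $\Gamma_m$.

For $m\ge L(\max(d,d_1))$, the argument of Section~\ref{sec:final} gives the lower bound of
Theorem~\ref{thm:main} for all multisets of size $d$ in $G^{(m)}$. Finally,
$\overline{\mathcal K}(G,T)=2-2\lambda^+(G,T)$.
\end{proof}

\end{document}
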